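\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem*{definition*}{Definition}
\newtheorem*{example*}{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\sfa}{\mathsf a}
\newcommand{\tti}{\mathtt i}
\newcommand{\ttJ}{\mathtt J}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}
\title[Singular loci of cominuscule Schubert varieties]
{Singular loci of cominuscule Schubert varieties: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

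\begin{abstract}
Let $X=G/P$ be cominuscule. Robles showed that the irreducible components of
the singular locus of a Schubert variety in $X$ correspond to the highest
weights of a certain module, and she wrote down each component. Her argument
rests on the Brion--Polo theorem on the smooth locus. We give a short proof
that does not use that theorem. The main geometric ingredient is that a cone
which is smooth at its vertex is a linear space. We also give a type--free
proof of the Robles--The characterization of Schubert varieties, in terms of
which the result is stated.
\end{abstract}
\maketitle

\section{Introduction}

A Schubert variety $X_w$ in a cominuscule variety $X=G/P$ is determined by an
integer $\sfa\ge0$ and a set $\ttJ$ of nodes of the Dynkin diagram \cite{RT}.
Robles \cite{Rob} found a rule, the same in every Lie type, that produces the
irreducible components of $\Sing(X_w)$ from these data. The purpose of this
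paper is to give a short and elementary proof of her theorem
(Theorem~\ref{T:sing}).

The idea is as follows. Translate a torus--fixed point of $X_w$ to the origin
of the big cell, using a minimal coset representative. In that cell the
translated variety is a cone, stable under a Borel subgroup of the Levi factor.
If the point is smooth, the cone is a linear subspace. But the Borel--stable
subspaces are exactly the translated Schubert cells, one for each Schubert
class, so only one subspace can occur. This reduces smoothness to the question
of whether a given Borel subgroup of $G$ stabilizes a given variety, and one
Lie bracket settles that question.

\subsection*{Context and related results}

For the classical groups the singular loci have long been known in terms of
partitions; see \cite{LW} and \cite[Section 9.3]{BL}. Brion and Polo \cite{BP}
proved that the smooth locus of a minuscule or cominuscule Schubert variety is
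the open orbit of its stabilizer. They do so by identifying a transversal slice
along each component of the complement of that orbit. (This also determines the
generic singularities, which we do not discuss.) For minuscule $X$, Perrin
\cite{Per} deduced from their work that each component is obtained by deleting
from a quiver everything that lies above an essential hole. Richmond, Slofstra
and Woo \cite{RSW} derive another smoothness criterion from the Nash blow-up.
They note that they know no direct combinatorial passage from it to the
descriptions in \cite{BP,Per,Rob}.

The proof in \cite{Rob} takes the Brion--Polo theorem as its starting point. It
then computes the stabilizer, factors Weyl group elements into reflections, and
shows by an induction along a grading that certain reflections lie outside a
product of two parabolic subgroups. Here the Brion--Polo theorem, the
factorizations and the induction are all replaced by Lemma~\ref{L:cone}, whose
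proof is the argument sketched above. The cominuscule case of the Brion--Polo
theorem comes out as a by-product (Remark~\ref{R:BP}).

Several ingredients are borrowed. That cominuscule Schubert varieties are
locally cones is well known, and has been used to study multiplicities
\cite{Bal,GK}. The action of the Borel subgroup of the Levi factor on tangent
spaces is also central in \cite{RSW}. The grading element and the bracket in
the proof of Lemma~\ref{L:borel} come from Robles's computation of the
stabilizer \cite[Section 4.1]{Rob}. Lemma~\ref{L:order} recasts her
combinatorics in a form parallel to Perrin's.

\subsection*{Contents}

Section~\ref{S:review} fixes notation and lists the standard facts that we use.
The theorem is stated in Section~\ref{S:sing} and proved in
Section~\ref{S:proof}. Its statement presupposes the existence of the integer
$\sfa$ (Proposition~\ref{P:aJ}). In \cite{RT} this is established case by case
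for the classical groups, and by computer for $E_6$ and $E_7$.
Appendix~\ref{S:app} gives a short uniform proof, so that nothing in this paper
depends on a case analysis.

\section{Review}\label{S:review}

\subsection{Notation and background}

Our conventions are those of \cite{Rob}. Let $G$ be a connected complex simple
group, and let $H\subset B\subset P$ be a maximal torus, a Borel subgroup and a
cominuscule parabolic subgroup, with Lie algebras $\fh\subset\fb\subset\fp$.
Write $W$ for the Weyl group, $\Delta=\Delta^+\sqcup\Delta^-$ for the roots,
$\Sigma=\{\alpha_1,\dots,\alpha_r\}$ for the simple roots, and $Z_1,\dots,Z_r$
for the dual basis of $\fh$. For a subspace $\fs\subset\fg$, let $\Delta(\fs)$
be the set of roots $\alpha$ with $\fg_\alpha\subset\fs$, and let
$\Delta^+(\fs)=\Delta(\fs)\cap\Delta^+$.

Let $\alpha_\tti$ be the simple root defining $P$. The cominuscule hypothesis
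says that the eigenspace decomposition of $\fg$ under $Z_\tti$ is
\[
  \fg=\fg_{-1}\oplus\fg_0\oplus\fg_1,
  \qquad\text{with}\quad \fp=\fg_0\oplus\fg_1 .
\]
Let $B_0\subset G_0$ be the connected subgroups with Lie algebras
$\fb_0=\fb\cap\fg_0$ and $\fg_0$.

Partially order $\Delta(\fg_1)$ by declaring $\gamma\preceq\gamma'$ when
$\fg_{\gamma'}$ lies in the $\fb_0$--module generated by $\fg_\gamma$.
Equivalently, $\gamma'$ is reached from $\gamma$, through roots, by adding
elements of $\Delta^+(\fg_0)$ one at a time. Since $\fg$ has only one highest
weight,
\begin{equation}\label{E:raise}
\begin{gathered}
  \text{if $\gamma\in\Delta(\fg_1)$ is not the highest root of $\fg$,}\\
  \text{then $\gamma+\alpha_j$ is a root for some $j\ne\tti$.}
\end{gathered}
\end{equation}
Thus the highest root is the greatest element of $\Delta(\fg_1)$.

For $v\in W$ put $\Delta(v)=v\Delta^-\cap\Delta^+$. The set
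$W^\fp=\{v \mid \Delta(v)\subset\Delta(\fg_1)\}$ consists of the minimal length
coset representatives. Its longest element $w_0$ has
$\Delta(w_0)=\Delta(\fg_1)$. For $v\in W^\fp$, the Borel subgroup
$B_v=vBv^{-1}$ has Lie algebra
\begin{equation}\label{E:bv}
  \fb_v\ =\ \fn_v\ \oplus\ \fb_0\ \oplus
  \bigoplus_{\gamma\in\Delta(\fg_1)\setminus\Delta(v)}\fg_\gamma,
  \qquad\text{where}\quad
  \fn_v=\bigoplus_{\gamma\in\Delta(v)}\fg_{-\gamma}.
\end{equation}
Let $o\in X$ be the base point. Define the Schubert variety $X_v$ and its
translate $Y_v$ by
\[
  X_v=\overline{Bv^{-1}\cdot o},\qquad Y_v=vX_v=\overline{B_v\cdot o}.
\]
We identify $\fg_{-1}$ with an open subset of $X$, the big cell, by
$\xi\mapsto\exp(\xi)\cdot o$. On this subset $G_0$ acts by the adjoint
representation, and $\exp(\fg_{-1})$ acts by translations. The orbit
$B_v\cdot o$ is $\fn_v$, so
\begin{equation}\label{E:chart}
  Y_v\cap\fg_{-1}=\fn_v .
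\end{equation}

We use three standard facts. In each of them $u,v\in W^\fp$.
\begin{enumerate}
\item[(F1)] The $X_v$ are precisely the closed irreducible $B$--stable subsets
of $X$, and their classes form a basis of $H_*(X,\mathbb Z)$. Since $G$ is
connected, $X_u$ is therefore a $G$--translate of $X_v$ only if $u=v$.
\item[(F2)] The map $v\mapsto\Delta(v)$ is a bijection from $W^\fp$ to the set
of lower order ideals of $\Delta(\fg_1)$. Equivalently, the $\fn_v$ are
precisely the $\fb_0$--submodules of $\fg_{-1}$.
\item[(F3)] $X_u\subset X_v$ if and only if $\Delta(u)\subset\Delta(v)$.
\end{enumerate}
The first comes from the Bruhat decomposition. The second is the case
$\Phi\subset\Delta(\fg_1)$ of the fact that $\Phi\subset\Delta^+$ is an
inversion set exactly when $\Phi$ and $\Delta^+\setminus\Phi$ are closed under
addition of roots \cite[Proposition 5.10]{Kos}. The third says that the Bruhat
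order and the weak order agree on $W^\fp$ \cite{Pro}.\footnote{Here is a
uniform argument. Comparability in the weak order always implies comparability
in the Bruhat order. For the converse, the chain property
\cite[Theorem 2.5.5]{BB} lets us assume $v=r_\beta u$, where $r_\beta$ is the
reflection in a root $\beta>0$ with $u^{-1}\beta>0$. Then
$\beta\in\Delta(v)\subset\Delta(\fg_1)$. For $\gamma\in\Delta(u)$ the sum
$\gamma+\beta$ is neither a root nor zero, so
$m=\langle\gamma,\beta^\vee\rangle\ge0$. Hence
$v^{-1}\gamma=u^{-1}\gamma-m\,u^{-1}\beta<0$; that is, $\gamma\in\Delta(v)$.}

\subsection{The characterization of Schubert varieties}

From now on $w\in W^\fp\setminus\{1,w_0\}$ is fixed. (The excluded Schubert
varieties are a point and $X$.) By (F2), the set $\Delta(w)$ is nonempty and
does not contain the highest root. In particular \eqref{E:raise} applies to
each of its elements. Put
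\[
  \ttJ=\{\,j\ne\tti \mid [\fg_{-\alpha_j},\fn_w]\not\subset\fn_w\,\},
  \qquad Z_w=\sum_{j\in\ttJ}Z_j .
\]
We call $\gamma(Z_w)$ the \emph{degree} of a root $\gamma$, and write
$\fg_{k,\ell}$ for the $\ell$--eigenspace of $Z_w$ in $\fg_k$. Symbols such as
$\fg_{1,<\ell}$ denote the corresponding sums of eigenspaces. In this notation
the stabilizer of $\fn_w$ in $\fg_0$ is $\fg_{0,\ge0}$.

\begin{proposition}[Robles--The \cite{RT}]\label{P:aJ}
There is a unique integer $\sfa\ge0$ such that
$\Delta(w)=\Delta(\fg_{1,\le\sfa})$.
\end{proposition}

\noindent A proof is given in Appendix~\ref{S:app}.

\section{Singular locus}\label{S:sing}

\begin{definition*}
Let $\Pi=\Pi_{1,\sfa-1}$ be the set of highest weights of the
$\fg_{0,0}$--module $\fg_{1,\sfa-1}$:
\[
  \Pi=\{\,\eps\in\Delta(\fg_{1,\sfa-1}) \mid
  \eps+\beta\notin\Delta\ \text{ for all }\beta\in\Delta^+(\fg_{0,0})\,\}.
\]
For $\eps\in\Pi$, let
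\[
  \Delta(w,\eps)=\{\eps\}\sqcup
  \{\,\nu\in\Delta(\fg_{1,\sfa}) \mid \nu-\eps\in\Delta(\fg_{0,1})\,\}.
\]
\end{definition*}

\begin{lemma}[Robles \cite{Rob}]\label{L:we}
For each $\eps\in\Pi$, the set $\Delta(w)\setminus\Delta(w,\eps)$ is the
inversion set $\Delta(w_\eps)$ of an element $w_\eps\in W^\fp$.
\end{lemma}

\begin{theorem}[Robles \cite{Rob}]\label{T:sing}
The map $\eps\mapsto X_{w_\eps}$ is a bijection from $\Pi$ onto the set of
irreducible components of $\Sing(X_w)$.
\end{theorem}

\noindent Both statements are proved in Section~\ref{S:proof}.

\begin{example*}
Let $X=\mathrm{LG}(4,8)$, so that
$\Delta(\fg_1)=\{e_j+e_k \mid 1\le j\le k\le4\}$, and take
$\Delta(w)=\{e_j+e_k \mid j+k\ge5\}$. Then $\ttJ=\{1,2,3\}$, the root $e_j+e_k$
has degree $8-j-k$, and $\sfa=3$. Since $\fg_{0,0}=\fh$, the set $\Pi$ consists
of both roots of degree two in $\Delta(\fg_1)$, and
\[
  \Delta(w,2e_3)=\{2e_3,\ e_2+e_3\},\qquad
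  \Delta(w,e_2+e_4)=\{e_2+e_4,\ e_1+e_4,\ e_2+e_3\}.
\]
So the singular locus of the sixfold $X_w$ has two components, of codimensions
two and three.
\end{example*}

\begin{corollary}[\cite{RT,Rob}]
$X_w$ is singular precisely when $\sfa>0$.
\end{corollary}

\begin{proof}
By \eqref{E:raise}, the degrees occurring in $\Delta(w)$ are $0,1,\dots,\sfa$.
So $\fg_{1,\sfa-1}\ne0$ precisely when $\sfa>0$.
\end{proof}

\section{Proof of Theorem \ref{T:sing}}\label{S:proof}

\subsection{Smooth points and the stabilizer of $Y_w$}\label{S:stab}

Let $G_w=\{g\in G \mid gY_w=Y_w\}$, and let $\fg_w\supset\fb_w$ be its Lie
algebra. Proposition~\ref{P:aJ} is not used in this subsection.

\begin{lemma}\label{L:cone}
Let $v\in W^\fp$ with $X_v\subset X_w$. The following are equivalent.
\begin{enumerate}
\item[(a)] $X_w$ is smooth at $v^{-1}\cdot o$.
\item[(b)] $vX_w=Y_w$.
\item[(c)] $\fb_v\subset\fg_w$.
\end{enumerate}
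\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b). Let $C=vX_w\cap\fg_{-1}$. This is a closed subvariety of
$\fg_{-1}$, dense in $vX_w$, and $0$ is a smooth point of it. It is stable
under $B_0\subset B_v\cap G_0$. The elements $\exp(tZ_\tti)\in B_0$ act on
$\fg_{-1}$ by the scalars $e^{-t}$, so $C$ is a cone, and hence
$C\subset T_0C$. By smoothness $\dim C=\dim T_0C$, so $C=T_0C$ is a linear
subspace. By (F2), $C=\fn_u$ for some $u\in W^\fp$. Taking closures gives
$vX_w=Y_u=uX_u$, and (F1) forces $u=w$.

(b)$\Rightarrow$(a). By \eqref{E:chart}, $Y_w$ is smooth at $o$.

(b)$\Leftrightarrow$(c). Condition (c) says that $v^{-1}Y_w$ is $B$--stable.
By (F1), the only $B$--stable translate of $X_w$ is $X_w$ itself.
\end{proof}

We need only two properties of $\fg_w$. First, since $G_0$ acts linearly on the
big cell, \eqref{E:chart} and the definition of $\ttJ$ give
\begin{equation}\label{E:J}
  \fg_{-\alpha_j}\subset\fg_w\iff j\notin\ttJ\qquad(j\ne\tti).
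\end{equation}
Second, for any subalgebra $\fs\subset\fg$,
\begin{equation}\label{E:orbit}
  \fb_w\subset\fs\subset\fn_w\oplus\fp\quad\Longrightarrow\quad\fs\subset\fg_w .
\end{equation}
Indeed, such an $\fs$ is the Lie algebra of a parabolic subgroup $S\supset B_w$.
The orbit $S\cdot o$ is irreducible, contains $B_w\cdot o$, and has dimension
$\dim\fs/(\fs\cap\fp)=\dim\fn_w$. Its closure is therefore $Y_w$, and so $S$
stabilizes $Y_w$.

\subsection{Lemmas}

\begin{lemma}\label{L:order}
\emph{(a)} $\Pi$ is the set of maximal elements of $\Delta(\fg_{1,<\sfa})$.

\emph{(b)} For $\eps\in\Pi$ we have
$\Delta(w,\eps)=\{\gamma\in\Delta(w) \mid \gamma\succeq\eps\}$.
\end{lemma}

\begin{proof}
(a) A simple root has degree $0$ or $1$. So by \eqref{E:raise} a maximal
element has degree $\sfa-1$. An element of degree $\sfa-1$ is maximal exactly
when no root of $\Delta^+(\fg_{0,0})$ can be added to it.

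(b) We have $\fb_0=\fg_{0,>0}\oplus(\fb\cap\fg_{0,0})$, and the second summand
preserves the line $\fg_\eps$. By the Poincar\'e--Birkhoff--Witt theorem, the
$\fb_0$--module generated by $\fg_\eps$ is $U(\fg_{0,>0})\,\fg_\eps$. Its part
of degree at most $\sfa$ is $\fg_\eps\oplus[\fg_{0,1},\fg_\eps]$, whose set of
roots is $\Delta(w,\eps)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:we}]
By Lemma~\ref{L:order}(b), the set $\Delta(w)\setminus\Delta(w,\eps)$ is a
lower order ideal. In fact it is the largest one that lies in $\Delta(w)$ and
omits $\eps$. Now apply (F2).
\end{proof}

\begin{lemma}\label{L:borel}
Let $v\in W^\fp$ with $\Delta(v)\subset\Delta(w)$. Then $\fb_v\subset\fg_w$ if
and only if $\Pi\subset\Delta(v)$.
\end{lemma}

\begin{proof}
The nonnegative eigenspaces of $Z_w-\sfa Z_\tti$ sum to the subalgebra
\[
  \fs=\fn_w\oplus\fg_{0,\ge0}\oplus\fg_{1,\ge\sfa}.
\]
It contains $\fb_w$ by \eqref{E:bv}, so $\fs\subset\fg_w$ by \eqref{E:orbit}.
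If the lower order ideal $\Delta(v)$ contains $\Pi$, then it contains
$\Delta(\fg_{1,<\sfa})$ by Lemma~\ref{L:order}(a). So \eqref{E:bv} gives
$\fb_v\subset\fs\subset\fg_w$.

Conversely, suppose that $\fb_v\subset\fg_w$ and that some $\eps\in\Pi$ is not
in $\Delta(v)$. By \eqref{E:raise} there is a root $\nu=\eps+\alpha_j$ with
$j\ne\tti$. Since $\eps\in\Pi$, we have $j\in\ttJ$. So $\nu$ has degree $\sfa$
and lies in $\Delta(w)$. Then
\[
  \fg_{-\alpha_j}=[\fg_\eps,\fg_{-\nu}]\subset[\fb_v,\fb_w]\subset\fg_w ,
\]
contradicting \eqref{E:J}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sing}]
The singular locus is closed and $B$--stable. So it is the union of those
$X_v\subset X_w$ for which $v^{-1}\cdot o$ is a singular point of $X_w$. By
(F3) and Lemmas~\ref{L:cone} and~\ref{L:borel}, these are the $v$ such that
$\Delta(v)$ lies in $\Delta(w)$ and omits some $\eps\in\Pi$. For a given
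$\eps$, the largest such $\Delta(v)$ is $\Delta(w_\eps)$. Hence
\[
  \Sing(X_w)=\bigcup_{\eps\in\Pi}X_{w_\eps}.
\]
Finally, $\Delta(w_\eps)\cap\Pi=\Pi\setminus\{\eps\}$. So by (F3),
$X_{w_\eps}\subset X_{w_{\eps'}}$ only if $\eps=\eps'$.
\end{proof}

\begin{remark}\label{R:BP}
Lemma~\ref{L:cone} also yields the theorem of Brion and Polo, for cominuscule
$X$, that the smooth locus of $Y_w$ is $G_w\cdot o$. Every point of $Y_w$ has
the form $g\cdot o$ with $g=wbv^{-1}$, where $b\in B$ and $X_v\subset X_w$. If
the point is smooth, then $v^{-1}Y_w=X_w$, so $gY_w=wbX_w=Y_w$ and $g\in G_w$.
The other inclusion holds because $o$ is a smooth point.
\end{remark}

\appendix
\section{A uniform proof of Proposition \ref{P:aJ}}\label{S:app}

The Borel subalgebra $\fb_w$ has positive roots $w\Delta^+$ and simple roots
$w\Sigma$. We call the elements of $w\Sigma$ \emph{nodes}. Define $E\in\fh$ by
its values on the nodes: $\beta(E)=0$ if $\fg_{-\beta}\subset\fg_w$, and
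$\beta(E)=1$ otherwise. The parabolic subalgebra $\fg_w\supset\fb_w$ is then the
sum of the nonnegative eigenspaces of $E$. As $\exp(\fg_{-1})$ acts on the big
cell by translations, \eqref{E:chart} gives $\fg_w\cap\fg_{-1}=\fn_w$. That is,
\begin{equation}\label{E:E}
  \Delta(w)=\{\gamma\in\Delta(\fg_1) \mid \gamma(E)\le0\}.
\end{equation}
For $j\ne\tti$ we have $\alpha_j\in w\Delta^+$, so $\alpha_j(E)$ is a
nonnegative integer. By \eqref{E:J} it is positive exactly when $j\in\ttJ$. We
claim that
\begin{equation}\label{E:claim}
  \alpha_j(E)\le1\quad\text{for all } j\ne\tti .
\end{equation}
Given the claim, $E=Z_w-\sfa Z_\tti$ for the integer $\sfa=-\alpha_\tti(E)$, and
\eqref{E:E} reads $\Delta(w)=\Delta(\fg_{1,\le\sfa})$. By \eqref{E:raise}, any
integer $\sfa$ with this property equals the degree of every maximal element of
$\Delta(w)$. So it is unique and nonnegative.

To prove \eqref{E:claim}, call $\beta(Z_\tti)\in\{-1,0,1\}$ the \emph{charge} of
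a node $\beta$. If the charge is $0$ or $-1$, then $\fg_{-\beta}\subset\fp$.
Applying \eqref{E:orbit} to the subalgebra $\fb_w\oplus\fg_{-\beta}$, we get
$\beta(E)=0$ for such a node.

Consider a path in the Dynkin diagram of $w\Sigma$ whose two ends are distinct
nodes of nonzero charge, and whose interior nodes (if any) have charge $0$. The
sum $\delta$ of the nodes of a connected subdiagram is a root, so
$|\delta(Z_\tti)|\le1$. The two ends therefore have opposite charges. Hence
$\delta(Z_\tti)=0$ and $\delta(E)\le1$.

Let $R$ consist of all these sums, together with the nodes of charge $0$. Every
$\delta\in R$ satisfies $\delta(E)\le1$ and lies in
$w\Delta^+\cap\Delta(\fg_0)=\Delta^+(\fg_0)$. As the Dynkin diagram is
connected, any two nodes of nonzero charge are joined by a succession of paths
of the above kind. So $R$ and one node of nonzero charge together span $\fh^*$.
It follows that $R$ spans the whole hyperplane
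$\langle\alpha_j \mid j\ne\tti\rangle$. Thus each $\alpha_j$ with $j\ne\tti$
occurs with positive coefficient in some $\delta\in R$. Since $\delta$ is a
nonnegative integral combination of the $\alpha_k$ with $k\ne\tti$, and each of
these has $\alpha_k(E)\ge0$, we conclude that
$\alpha_j(E)\le\delta(E)\le1$. \qed

\end{document}
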